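# Strictifying operator algebraic tricategories through their unitary cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ferrer's theorem that every C\*- or W\*-tricategory is equivalent to a C\*- or W\*-Gray-category. We discard the non-unitary 3-cells, strictify the ordinary tricategory that remains, and then put the 3-cells back. The last step needs only three elementary lemmas about bicategories.

## 1. Introduction

Throughout, read "operator" either always as C\* or always as W\*. Words in square brackets apply only in the W\* case.

### Previous results

Gordon, Power and Street [GPS] proved that every tricategory is triequivalent to a Gray-category. Gurski [G1] proved this for fully algebraic tricategories. The main theorem of Ferrer [F] is the operator analogue.

**Theorem A.** *Every operator tricategory is equivalent to an operator Gray-category, by a [normal] †-3-functor that is a triequivalence.*

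Ferrer's is the only proof I know, though I have not been able to search the literature. It goes through Gurski's proof and builds an operator version of each stage:

- cofibrant replacement and its cubical comparison functor;
- transport of structure, change of composition and change of units;
- Gray-categories of functors, transformations, modifications and perturbations;
- the tricategorical Yoneda embedding.

At each stage the categorical axioms are quoted from [G1], while unitarity, boundedness and normality are checked.

### What is new

None of these operator constructions is needed. Let $\mathcal A^u$ be the *core* of $\mathcal A$, the ordinary tricategory obtained by keeping only the unitary 3-cells. We prove the following directly.

**Theorem B.** *Let $\mathcal A$ be an operator tricategory, $\mathcal G$ an ordinary Gray-category, and $E:\mathcal G\to\mathcal A^u$ a triequivalence. Then $\mathcal G$ is the core of an operator Gray-category $\mathcal B$, and $E$ extends to a [normal] †-3-functor $\mathcal B\to\mathcal A$ that is a triequivalence.*

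Thus *every* strictification of the core extends to one of $\mathcal A$, and Theorem A follows from the classical coherence theorem.

The classical theorem is background for both proofs: Ferrer imports the steps of its proof, whereas we use only its statement. It does not settle the operator problem. Applied to $\mathcal A$, it gives constraints that are merely invertible, and conjugating by these need not preserve †. Applied to $\mathcal A^u$, it says nothing about non-unitary 3-cells. Naturality for unitaries does not imply naturality, as the family $(-1)^{\dim V}1_V$ on finite-dimensional Hilbert spaces shows. Theorem B closes this gap.

The proof occupies §§3–4 and uses no result of [F]. Section 5 matches the conclusion to Ferrer's conventions. We do not revisit the Gelfand–Naimark corollary that he deduces from Theorem A.

**Credit.** Pulling back top-dimensional cells, as in Lemma 1, is a standard device in strictification, used in both [G1] and [F]. Lemma 2 is a form of transport of structure. The idea of studying a dagger category through its groupoid of unitaries appears in [SS] and [F+].

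## 2. Definitions

### Bicategories

We write $\circ$ for vertical and $*$ for horizontal composition, both from right to left. C\*- and W\*-categories are as in [GLR], and no direct sums are assumed. *Normal* means weak\*-continuous. Composition in a W\*-category is separately normal.

An *operator bicategory* is a bicategory whose hom-categories are operator categories, whose composition $*$ is bilinear, †-preserving [and separately normal], and whose associators and unitors are unitary. A strict one is an *operator 2-category*.

Let $K=K_1\times\dots\times K_n$ be a product of operator bicategories, with $n\ge0$. An *operator functor* $P:K\to L$ is a pseudofunctor with unitary constraints whose action on 2-cells preserves † and is linear [and normal] in each variable. Operator functors are closed under substitution. A pseudofunctor is *locally fully faithful* if it is bijective on each set of 2-cells $p\to q$.

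The *core* $K^u$ has the same objects and 1-cells as $K$, and only the unitary 2-cells. An operator functor restricts to $P^u:K^u\to L^u$.

A *core equivalence* $\theta:P\Rightarrow Q$ between operator functors is a pseudonatural equivalence $P^u\Rightarrow Q^u$. It has equivalences $\theta_X:PX\to QX$ as components, and unitary structure cells
$$\theta_p:\theta_Y*Pp\to Qp*\theta_X\qquad(p:X\to Y).$$
We call $\theta$ *natural* if
$$\theta_q\circ(1*Px)=(Qx*1)\circ\theta_p \tag{N}$$
for **all** 2-cells $x:p\to q$ of $K$, not only the unitary ones.

This says that $\theta$ is a pseudonatural transformation between $P$ and $Q$ themselves. Naturality is therefore preserved by products and by whiskering with operator functors on either side. The modification axiom does not mention 2-cells of $K$, so it reads the same over $K$ and $K^u$. We write $\cong$ for an invertible modification.

### Tricategories

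We use the definitions of [G1, Chapter 4], and need only the shape of their data. A tricategory $\mathcal T$ has:

- hom-bicategories $\mathcal T(i,j)$;
- composition and unit pseudofunctors $\otimes$ and $I$;
- pseudonatural adjoint equivalences $a,l,r$ for associativity and units, with adjoints $a^\bullet,l^\bullet,r^\bullet$;
- four invertible modifications.

A trihomomorphism $E:\mathcal S\to\mathcal T$ has a map on objects, pseudofunctors on hom-bicategories, adjoint equivalences
$$\chi:E(-)\otimes E(-)\Rightarrow E(-\otimes-),\qquad \iota:I\Rightarrow EI,$$
and invertible modifications
$$
\begin{aligned}
Ea*\chi*(\chi\otimes1)&\cong\chi*(1\otimes\chi)*aE,\\
El*\chi*(\iota\otimes1)&\cong lE,\\
Er^\bullet&\cong\chi*(1\otimes\iota)*r^\bullet E.
\end{aligned}\tag{1}
$$
Here $Ea$ is $E$ applied to the associator of $\mathcal S$, and $aE$ is the associator of $\mathcal T$ with $E$ substituted in each variable. The remaining axioms for tricategories and trihomomorphisms are equations between 3-cells built from constraint cells.

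A *triequivalence* is a trihomomorphism that is a biequivalence on each hom-bicategory and reaches every object up to internal biequivalence.

A *Gray-category* is a tricategory with the following properties. Its hom-bicategories and unit functors are strict. Its composition is *cubical*: the unit constraint of $\otimes$ is the identity, and so is the compositor
$$(p\otimes q)*(p'\otimes q')\to(p*p')\otimes(q*q')$$
whenever $p$ or $q'$ is an identity. Finally,
$$(-\otimes-)\otimes-=-\otimes(-\otimes-),\qquad I\otimes-=\mathrm{id}=-\otimes I \tag{2}$$
as pseudofunctors, and the adjoint equivalences $a,l,r$ and the four modifications are identities.

**Classical coherence theorem** ([GPS]; [G1, §§9.4 and 10.4]). *For every tricategory $\mathcal T$ there is a Gray-category $\mathcal G$ with triequivalences $\mathcal G\to\mathcal T$ and $\mathcal T\to\mathcal G$.*

As usual, large tricategories are treated in a larger universe.

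An *operator tricategory* is a tricategory whose homs are operator bicategories, whose $\otimes$ and $I$ are operator functors, and all of whose constraint 3-cells are unitary. This includes the units and counits of the adjoint equivalences. It is an *operator Gray-category* if its underlying tricategory is a Gray-category. A *[normal] †-3-functor* is a trihomomorphism given by operator functors on homs, with all constraint 3-cells unitary. These are Ferrer's definitions written without tensor products; see §5.2.

In an operator tricategory $\mathcal A$, the unitary 3-cells include all constraint cells and are closed under inverses, $\circ$, $*$ and $\otimes$. Hence the bicategories $\mathcal A(i,j)^u$ form a tricategory $\mathcal A^u$.

## 3. Three lemmas on bicategories

We use two elementary facts.

**(F1)** Whiskering with an equivalence 1-cell, on either side, is bijective on each set of 2-cells. Indeed, it is an equivalence of hom-categories.

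**(F2)** A normal linear bijection between dual Banach spaces has a normal inverse. Indeed, it is the adjoint of a bounded map of preduals, and a bounded map with invertible adjoint is invertible.

Let $u$ be a family of invertible 2-cells. We say that $u$ *carries* $y$ to $z$ if $u_q\circ y=z\circ u_p$, where $u_p$ and $u_q$ are its members at the source and target. Thus (N) says that $\theta$ carries $1*Px$ to $Qx*1$. By invertibility:

**(F3)** Any two of the following imply the third: $u$ carries $y$ to $z$; $v$ carries $z$ to $w$; $v\circ u$ carries $y$ to $w$.

Associators of a bicategory carry every horizontal composite to its rebracketing, so we suppress them.

**Lemma 1 (restoring the 2-cells).** *Let $K_0$ be a 2-category, $L$ an operator bicategory, and $E:K_0\to L^u$ a locally fully faithful pseudofunctor. Then $K_0$ is the core of an operator 2-category $K$, and $E$ extends to a locally fully faithful operator functor $K\to L$.*

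*Proof.* Give $K$ the objects and 1-cells of $K_0$. For parallel 1-cells $p,q$, let $K(p,q)$ be a copy of $L(Ep,Eq)$, and write $x\mapsto Ex$ for the identification. The linear structure, norm, † and $\circ$ of $L$ make the hom-categories of $K$ operator categories. By hypothesis, their unitaries are identified with the 2-cells of $K_0$.

Let $\phi$ and $\phi^0$ be the compositor and unit constraint of $E$. For horizontally composable $x:p\to q$ and $y:p'\to q'$, define $x*y$ by
$$E(x*y)=\phi_{q,q'}\circ(Ex*Ey)\circ\phi_{p,p'}^\dagger. \tag{3}$$
This operation is bilinear [and separately normal]. It is functorial and preserves † because $\phi$ is unitary. It extends the composition of $K_0$ because $\phi$ is natural on $K_0$.

The family $\phi\circ(\phi*1)$ carries $Ex*Ey*Ez$ to $E((x*y)*z)$, and $\phi\circ(1*\phi)$ carries it to $E(x*(y*z))$. These families are equal by the associativity axiom for $E$, since $K_0$ is strict. So $*$ is strictly associative.

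Likewise $\phi\circ(\phi^0*1)$ carries $1*Ex$ to $E(1*x)$. By the unit axiom for $E$, this family is the left unitor of $L$, which carries $1*Ex$ to $Ex$. This gives the left unit law, and the right one is symmetric.

Thus $K$ is an operator 2-category. By (3), $\phi$ is natural for all 2-cells, so $E$ is an operator functor. ∎

**Lemma 2 (extending a functor).** *Let $P:K\to L$ be an operator functor, and let $R:M\to L$ be a locally fully faithful operator functor of one variable. Let $Q_0:K^u\to M^u$ be a pseudofunctor and $\theta:P^u\Rightarrow R^uQ_0$ a pseudonatural equivalence. Then $Q_0$ extends to an operator functor $Q:K\to M$ for which $\theta:P\Rightarrow RQ$ is natural.*

*Proof.* Let $Q$ agree with $Q_0$ on objects, 1-cells and constraints. For $p,q:X\to Y$, the map
$$M(Qp,Qq)\to L(RQp*\theta_X,\;RQq*\theta_X),\qquad y\mapsto Ry*1,$$
is a linear bijection by (F1) [with normal inverse by (F2)]. These maps preserve $\circ$, identities and †. For $x:p\to q$, define $Qx$ by
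$$RQx*1=\theta_q\circ(1*Px)\circ\theta_p^\dagger. \tag{4}$$
Then $Q$ is linear [and normal] in each variable. It preserves $\circ$, identities and † because the $\theta_p$ are unitary. It agrees with $Q_0$ on unitaries because (N) holds for them. Equation (4) is (N) for all $x$.

The associativity and unit axioms for $Q$ involve only unitaries, so they are inherited from $Q_0$. It remains to show that the compositor $\phi^Q$ is natural for all 2-cells.

Put $S=RQ$ and $\psi=R(\phi^Q)\circ\phi^R$. The composition axiom for $\theta$ reads
$$\theta_{p'*p}\circ(1*\phi^P)=(\psi*1)\circ(1*\theta_p)\circ(\theta_{p'}*1).$$
By naturality of $\phi^P$ and (4), the left side carries $1*Px'*Px$ to $S(x'*x)*1$. By (4) twice, $(1*\theta_p)\circ(\theta_{p'}*1)$ carries the same 2-cell to $Sx'*Sx*1$. By (F3) and (F1), $\psi$ therefore carries $Sx'*Sx$ to $S(x'*x)$.

Since $\phi^R$ carries $Sx'*Sx$ to $R(Qx'*Qx)$, the family $R(\phi^Q)$ carries $R(Qx'*Qx)$ to $RQ(x'*x)$. As $R$ is locally faithful, $\phi^Q$ is natural. ∎

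**Lemma 3 (naturality propagates).** *The following hold for core equivalences between operator functors.*

1. *If two composites are isomorphic and all factors but one are natural, then the remaining factor is natural. In particular, a pseudo-inverse of a natural core equivalence is natural.*
2. *If $R$ is a locally fully faithful operator functor and $R\theta$ is natural, then $\theta$ is natural.*

*Proof.* For part 1, it suffices to show that naturality is invariant under isomorphism and satisfies two-out-of-three for composition.

Let $m:\theta\cong\tau$, where $\theta,\tau:P\Rightarrow Q$. The modification axiom gives
$$\tau_p=(1*m_X)\circ\theta_p\circ(m_Y^{-1}*1).$$
By the interchange law, $m_Y^{-1}*1$ carries $1_{\tau_Y}*Px$ to $1_{\theta_Y}*Px$, and $1*m_X$ carries $Qx*1_{\theta_X}$ to $Qx*1_{\tau_X}$. So $\tau$ is natural if $\theta$ is.

Now let $\sigma:P\Rightarrow Q$ and $\theta:Q\Rightarrow S$, so that $(\theta*\sigma)_p=(\theta_p*1)\circ(1*\sigma_p)$. Consider the three 2-cells
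$$1_{\theta_Y}*1_{\sigma_Y}*Px,\qquad 1_{\theta_Y}*Qx*1_{\sigma_X},\qquad Sx*1_{\theta_X}*1_{\sigma_X}.$$
By (F1), condition (N) for $\sigma$ is equivalent to $1*\sigma$ carrying the first to the second. For $\theta$, it is equivalent to $\theta*1$ carrying the second to the third. For $\theta*\sigma$, it says that the composite carries the first to the third. Now apply (F3).

For part 2, we have $(R\theta)_p=(\phi^R)^{-1}\circ R(\theta_p)\circ\phi^R$. Since $\phi^R$ is natural, (N) for $R\theta$ is equivalent to the image under $R$ of (N) for $\theta$. Local faithfulness of $R$ finishes the proof. ∎

## 4. Proof of the theorems

*Proof of Theorem B.* Let $\mathcal B$ have the same objects as $\mathcal G$.

**Step 1: homs.** Apply Lemma 1 to each biequivalence $E:\mathcal G(i,j)\to\mathcal A(Ei,Ej)^u$. We obtain operator 2-categories $\mathcal B(i,j)$ with cores $\mathcal G(i,j)$, and locally fully faithful operator functors
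$$E:\mathcal B(i,j)\to\mathcal A(Ei,Ej).$$

**Step 2: composition.** Apply Lemma 2 with
$$P=E(-)\otimes E(-),\qquad R=E,\qquad Q_0=\otimes_{\mathcal G},\qquad\theta=\chi.$$
This extends the composition of $\mathcal G$ to an operator functor
$$\otimes:\mathcal B(j,k)\times\mathcal B(i,j)\to\mathcal B(i,k)$$
and makes $\chi$ natural. The extension is cubical because its constraints are those of $\otimes_{\mathcal G}$.

Keep the units of $\mathcal G$. The transformation $\iota$ is natural because its domain is the terminal 2-category.

**Step 3: strict associativity and units.** By Steps 1 and 2, every factor in (1) is a core equivalence between operator functors. The factors built from $\chi$, $\iota$ and the constraints of $\mathcal A$ are natural. This leaves exactly one factor in each line, namely $Ea$, $El$ and $Er^\bullet$. These are natural by Lemma 3(1). By Lemma 3(2), the constraints $a,l,r^\bullet$ of $\mathcal G$ are natural for all 3-cells of $\mathcal B$.

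Since $\mathcal G$ is a Gray-category, these constraints have identity components and identity structure cells. For them, (N) reads
$$(x\otimes y)\otimes z=x\otimes(y\otimes z),\qquad 1_{1_I}\otimes x=x=x\otimes1_{1_I}.$$
So (2) holds on 3-cells. It holds on lower cells and on pseudofunctor constraints because it holds in $\mathcal G$. The other axioms involve only cells of $\mathcal G$. Hence $\mathcal B$ is an operator Gray-category with core $\mathcal G$.

**Step 4: the equivalence.** Give $E:\mathcal B\to\mathcal A$ the constraint data of $E:\mathcal G\to\mathcal A^u$. Its constraint 3-cells lie in $\mathcal A^u$, so they are unitary, and in particular uniformly bounded. The transformations $\chi$ and $\iota$ are natural, and so are their adjoints by Lemma 3(1). The modification axioms, triangle identities and trihomomorphism axioms are the same equations in $\mathcal A^u$ as before. Thus $E$ is a [normal] †-3-functor.

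By Step 1, $E$ is bijective on each set of 3-cells. It is essentially surjective on 2-cells, 1-cells and objects, since the required isomorphisms, equivalences and biequivalences already exist in $\mathcal A^u$. So $E$ is a triequivalence. ∎

*Proof of Theorem A.* The classical coherence theorem gives a Gray-category $\mathcal G$ and a triequivalence $\mathcal G\to\mathcal A^u$. Apply Theorem B. ∎

## 5. Comparison with Ferrer's conventions

### 5.1 The direction of the equivalence

Ferrer's functor goes from $\mathcal A$ to an operator Gray-category. The same lemmas give this form too.

Take a classical triequivalence $F:\mathcal A^u\to\mathcal G$. Replacing $\mathcal G$ by the Gray-category with homs $\mathcal G(Fi,Fj)$, we may assume that $F$ is the identity on objects. Every biequivalence of bicategories is part of a biadjoint biequivalence [G2]. So on each hom there are a biequivalence $E:\mathcal G(i,j)\to\mathcal A(i,j)^u$ and pseudonatural equivalences
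$$\eta:1\Rightarrow EF,\qquad\varepsilon:FE\Rightarrow1,\qquad\text{with}\quad E\varepsilon*\eta E\cong1.$$

Lemma 1 applied to $E$ gives $\mathcal B(i,j)$. Lemma 2, with $P=\mathrm{id}$, $R=E$ and $\theta=\eta$, extends $F$ and makes $\eta$ natural. By Lemma 3, $\varepsilon$ is natural too. So $F:\mathcal A(i,j)\to\mathcal B(i,j)$ is a biequivalence.

Naturality of a core equivalence $\theta:P\Rightarrow Q$ can now be tested after substituting $F$ in every variable. Indeed, if $\theta F$ is natural then so is $\theta FE$, and Lemma 3(1) applies to the isomorphism
$$\theta*P\varepsilon\cong Q\varepsilon*\theta FE$$
with components $\theta_{\varepsilon_X}$. It can likewise be tested after substituting $E$, using $\theta EF*P\eta\cong Q\eta*\theta$.

Let $\chi$ now denote the composition constraint of $F$. Apply Lemma 2, with $R=\mathrm{id}$, to
$$(\varepsilon\otimes\varepsilon)*\chi^\bullet E:\;F(E(-)\otimes E(-))\Rightarrow-\otimes_{\mathcal G}-.$$
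This extends $\otimes_{\mathcal G}$ to $\mathcal B$ and makes the displayed composite natural. Since $\varepsilon\otimes\varepsilon$ is then natural, so are $\chi^\bullet E$, $\chi^\bullet$ and $\chi$, in turn.

The isomorphisms (1) for $F$ now show that $aF$, $lF$ and $r^\bullet F$ are natural. Hence so are the constraints $a,l,r^\bullet$ of $\mathcal G$. Exactly as in Steps 3 and 4, $\mathcal B$ is an operator Gray-category and $F:\mathcal A\to\mathcal B$ is a [normal] †-3-functor. It is bijective on objects and a biequivalence on homs, so it is a triequivalence.

### 5.2 Tensor products

Ferrer writes a functor of several variables as a functor on a hom-wise maximal tensor product. By the universal property of the maximal tensor product of C\*-categories [D], †-functors out of it are exactly multilinear †-functors. Naturality need only be checked on elementary tensors, which span a dense subspace. In the W\* case he requires separate normality, as we do. His unit functors out of $\mathbb C$ are the linear extensions of ours. So our operator tricategories and †-3-functors are the same as his.

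He defines operator Gray-categories by enrichment over completed Gray tensor products. We check from the definitions of those products that our $\mathcal B$ is so enriched. Write one of its composition functors as $\otimes:K\times L\to M$.

**The algebraic product.** The linear †-2-category $K\boxtimes L$ is generated by a copy of $K$ for each object of $L$, a copy of $L$ for each object of $K$, and unitary interchangers. The relations say that the interchangers are natural and respect composition and identities. The compositors of our cubical operator functor satisfy these relations. So $\otimes$ induces a strict †-functor $T:K\boxtimes L\to M$.

**The C\* product.** This is the separated completion for the seminorm $\|w\|=\sup_H\|Hw\|$, where $H$ ranges over †-2-functors into the 2-category of C\*-categories. Let $X$ be the source object of $w$, and take $H=M(TX,T-)$. The natural transformation $Hw$ has component $Tw$ at $1_{TX}$. Thus $\|Tw\|\le\|w\|$, and $T$ extends to the completion.

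**The W\* product.** Each space of 2-cells is a dual space $V^*$. Here $V$ consists of those bounded functionals on the corresponding space of the C\* product whose translates under horizontal and vertical composition are all normal on the copies of $K$ and $L$.

Let $f$ be a normal functional on a space of 2-cells of $M$. Every translate of $fT$ has the form $f'T$ with $f'$ normal. Since $\otimes$ is separately normal, $fT\in V$. The adjoint of $f\mapsto fT$ is then a normal extension of $T$. It preserves † and both compositions, by weak\* density and separate continuity.

**The enriched axioms.** The associativity and unit laws are equalities of continuous [normal] strict †-functors, so they can be checked on generators. On cells from the factors, they are the equalities (2) on cells. On interchangers, they are the equalities (2) on compositors.

Thus $\mathcal B$ is an operator Gray-category in Ferrer's enriched sense, and Theorem A holds as formulated in [F], in both the C\* and W\* cases.
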